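\documentclass[pra,aps,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exact Damping Rate of Goldstone Bosons in Two-Dimensional Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the damping of phonons in a two-dimensional nonrelativistic
superfluid. The interaction between nearly collinear phonons is marginal,
so diagrams with any number of loops contribute to the leading $p^3$ term
of the damping rate. We sum them exactly at zero temperature. The phonon
pole is at $\omega=cp-s^2p^3$, where $s$ solves a cubic equation whose
coefficients are fixed by the equation of state and one gradient term.
We also find the residue in closed form. The rate stays finite where the
one-loop result diverges, and the real root of the cubic gives the lower
edge of the spectrum. At finite temperature and weak coupling, we show from
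the phonon kinetic equation that collisions cancel the one-loop Landau
damping of long-wavelength sound.
\end{abstract}

\maketitle

\section{Introduction}

In a superfluid, the $U(1)$ symmetry associated with particle number is
spontaneously broken, and the excitations of lowest energy are phonons.
Since they are Goldstone bosons, their interactions vanish at zero momentum.
One therefore expects perturbation theory to be reliable at long wavelengths,
however strongly the underlying particles interact.
Andersen~\cite{andersen} used this idea to calculate the damping of phonons
at one loop from an effective Lagrangian, and recovered the rates of
Beliaev~\cite{beliaev} and of Hohenberg and Martin~\cite{hm}.
In three dimensions the expectation is correct. For a convex dispersion
relation, the zero-temperature rate is $(1+u)^2p^5/(480\pi n)$, where $n$ is
the density and $u$ the Gr\"uneisen parameter~\cite{kcs,css}
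(we set $\hbar=k_B=m=1$). The formula of Ref.~\cite{andersen} is the case
$u=1/2$. The next correction is known for the unitary Fermi gas~\cite{kcs},
and the weakly interacting gas has been revisited in Refs.~\cite{dln,dp}.

The expansion in loops can fail when massless particles move in nearly the
same direction, because the energy denominators are then small. A familiar
example is the physics of jets in QCD, where the collinear modes are given an
effective theory of their own~\cite{scet}. Phonons in two dimensions are
another example. Their one-loop damping rates were found by Chung and
Bhattacherjee~\cite{cb} for the Bose gas, and by Castin, Serafin, and
Sinatra~\cite{css} for a general equation of state. The latter authors showed
that the expansion parameter does not become small at low energy. They also
found that the two-loop term is singular at finite temperature. After
regularizing it by hand, they predicted a long-wavelength rate about one third
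of the one-loop value at weak coupling. To our knowledge, even the leading
coefficient of the zero-temperature rate has been unknown in two dimensions
outside weak coupling.

In this paper, we calculate that coefficient to all orders. We reduce the
Goldstone Lagrangian to a Hamiltonian for collinear phonons, which turns out
to be the quantum Kadomtsev--Petviashvili (KP) model of Kozlowski, Sklyanin,
and Torrielli~\cite{kst}. We then construct the exact wave function of the
decaying phonon. At finite temperature, we show that the kinetic equation
of the same Hamiltonian leaves no finite fraction of the one-loop rate at
long wavelengths.

\section{Effective Lagrangian}

We consider a superfluid with short-range interactions whose only gapless
excitation is the phonon. At lowest order in derivatives, Galilean invariance
fixes the Lagrangian of the Goldstone field $\phi$ in terms of the
zero-temperature pressure ${\cal P}(\mu)$~\cite{gww,sw}. In real time,
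\begin{equation}
{\cal L}_{\rm eff}=
{\cal P}\Big(\mu-\dot\phi-\tfrac12(\nabla\phi)^2\Big)
-\frac{n\alpha}{c}(\nabla^2\phi)^2+\delta{\cal L}_{\rm eff}\;.
\label{leff}
\end{equation}
The quadratic terms with four derivatives have been reduced to a single one
by field redefinitions, and $\delta{\cal L}_{\rm eff}$ contains the
remaining gradient corrections. The density, the speed of sound $c$, and the
Gr\"uneisen parameter $u=d\ln c/d\ln n$ satisfy ${\cal P}'=n$,
${\cal P}''=n/c^2$, and ${\cal P}'''=n(1-2u)/c^4$. Expanding and dropping
a constant and a total derivative, we have
\begin{equation}
{\cal L}_{\rm eff}=\frac{n}{2c^2}\dot\phi^2-\frac n2(\nabla\phi)^2
-\frac{n\alpha}{c}(\nabla^2\phi)^2
+\frac{n}{2c^2}\dot\phi(\nabla\phi)^2
-\frac{n(1-2u)}{6c^4}\dot\phi^3+\dots
\label{lexp}
\end{equation}
The tree-level dispersion relation is $\omega=cp+\alpha p^3$.
The coefficient $\alpha$ is defined by matching the inverse propagator at
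imaginary frequency through fourth order in frequency and momentum. This is
unambiguous in two dimensions, since phonon loops enter that function at fifth
order. For a weakly interacting Bose gas, $u=1/2$ and $\alpha=1/(8c)$.

Consider a phonon with small momentum $p$ along the $x$-axis, and replace
$x$ by the comoving coordinate $x-ct$. Energy denominators are as small as
$p^3$ when all transverse momenta are of order $p^2$. In this collinear
region $\partial_x\sim p$, $\partial_y\sim p^2$, and $\partial_t\sim p^3$.
We substitute $\dot\phi\to\partial_t\phi-c\,\partial_x\phi$ in
Eq.~(\ref{lexp}) and define $\chi=\sqrt{2n/c}\,\phi$. The leading terms are
\begin{equation}
{\cal L}_{\rm coll}=-\frac12\partial_t\chi\,\partial_x\chi
-\frac c4(\partial_y\chi)^2-\frac\alpha2(\partial_x^2\chi)^2
-\frac g3(\partial_x\chi)^3\;,\qquad
g=(1+u)\sqrt{\frac{c}{8n}}\;.
\label{lcoll}
\end{equation}
The classical equation of motion is the KP equation~\cite{kp}, which is well
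known in the theory of solitary waves in condensates~\cite{jr}.

In $d$ spatial dimensions, the space-time volume element scales as
$p^{-2d-2}$, so the quadratic terms imply $\chi\sim p^{d-1}$.
The cubic term in the action then scales as $p^{d-2}$. It is irrelevant for
$d=3$ and marginal for $d=2$, in agreement with the estimate of
Ref.~\cite{css}. From now on $d=2$. An operator with $N$ fields and
$D\geq N$ derivatives is then at most of order $p^{N+D}$, while the terms
in Eq.~(\ref{lcoll}) are of order $p^6$. Every operator that we have dropped
is therefore suppressed by a positive power of $p$. Loops with large momenta
are already included in the coefficients of Eq.~(\ref{leff}). A loop with
momentum of order $p$ in a generic direction has no small denominator. It
costs a factor $p^3/(nc)$ and changes the frequency at order $p^4$.
Thus Eq.~(\ref{lcoll}) determines the complete term of order $p^3$ in the
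frequency, provided that it is solved to all orders in $g$.

We make $x$ periodic with period $L$ and let $L\to\infty$ at the end.
With $\Delta=2\pi/L$, we expand
$\partial_x\chi=\sum_k\sqrt{k/L}\,[\Psi_k(y)e^{ikx}+{\rm h.c.}]$, where
$k=\Delta,2\Delta,\dots$ The first term of Eq.~(\ref{lcoll}) gives
$[\Psi_k(y),\Psi_{k'}^\dagger(y')]=\delta_{kk'}\delta(y-y')$.
Tadpoles are absorbed in the definitions of $n$ and $c$, and the
normal-ordered Hamiltonian is
\begin{equation}
H=\int dy\,\bigg\{\sum_k\Psi_k^\dagger
\Big(-\frac{c}{2k}\partial_y^2+\alpha k^3\Big)\Psi_k
+\sum_{k,k'}g_{kk'}
\big(\Psi^\dagger_{k+k'}\Psi_k\Psi_{k'}+{\rm h.c.}\big)\bigg\}\;,
\label{ham}
\end{equation}
where $g_{kk'}=g\sqrt{kk'(k+k')/L}$. Up to a choice of units, this is the
model of Ref.~\cite{kst}. It describes particles on a line that split and
merge, with $k$ in the role of the mass. All $k$ are positive, so a state
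with total momentum $p=M\Delta$ contains at most $M$ phonons.
The center of mass $\sum_ik_iy_i/p$ moves freely. We remove it and work at
zero total transverse momentum. An eigenvalue $E$ of $H$ corresponds to the
frequency $\omega=cp+E$.

It is convenient to introduce
\begin{equation}
B=\frac{g^2}{6\pi\sqrt{6c}}=\frac{(1+u)^2\sqrt c}{48\sqrt6\,\pi n}\;,
\qquad
\varepsilon=\frac{B}{|\alpha|^{3/2}}\;.
\label{bdef}
\end{equation}
We assume $B>0$. The dimensionless number $\varepsilon$ counts the loops.
For a weakly interacting Bose gas, $\varepsilon=\sqrt3\,c^2/(4\pi n)$.

\section{Damping at zero temperature}

Let $|p\rangle$ be the state with one bare phonon, and let
$G(E)=\langle p|(E-H)^{-1}|p\rangle$ be its propagator. The density
fluctuation is $\sqrt{n/2c}\,\partial_x\chi$, so the dynamic structure factor
near the sound line is $-(np/2\pi c)\,{\rm Im}\,G(\omega-cp+i0)$.
We find the phonon pole of $G$ by solving the Schr\"odinger equation.

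A state is specified by symmetric wave functions
$f_N(k_1,y_1;\dots;k_N,y_N)$ with $\sum_ik_i=p$. They are invariant under
translations in $y$, and the squared norm is
$\sum_N(N!)^{-1}\sum_{\{k\}}\int|f_N|^2$, with one position held fixed.
The Hamiltonian acts as
\begin{align}
(Hf)_N={}&\sum_i\Big(-\frac{c}{2k_i}\partial_i^2+\alpha k_i^3\Big)f_N
+2\sum_{i<j}g_{k_ik_j}\,\delta(y_i-y_j)\,f_{N-1}^{(ij)}
\nonumber\\
&+\sum_i\sum_{k'+k''=k_i}g_{k'k''}\,f_{N+1}^{(i)}\;.
\label{action}
\end{align}
In $f_{N-1}^{(ij)}$, phonons $i$ and $j$ are replaced by one of momentum
$k_i+k_j$ at $y_i$. In $f_{N+1}^{(i)}$, phonon $i$ is replaced by two of
momenta $k'$ and $k''$, both at $y_i$.

Guided by McGuire's bound state of attractive bosons on a
line~\cite{mcguire}, we try
\begin{equation}
f_N=A^N\sqrt{k_1\cdots k_N}\,
\exp\Big(-\kappa\sum_{i<j}k_ik_j|y_i-y_j|\Big)\;,
\qquad \kappa=s\sqrt{6/c}\;,
\label{ansatz}
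\end{equation}
where $A$ and $s$ are complex numbers. The exponent does not change when a
phonon is split into two at the same position. Each term in
Eq.~(\ref{action}) is therefore a multiple of $f_N$.

We begin with the kinetic term. We have $\partial_if_N=-\kappa k_iX_if_N$,
where $X_i=\sum_{j\neq i}k_j\,{\rm sgn}(y_i-y_j)$. Divide the interval
$[0,p]$ into pieces of lengths $k_i$, in the order of the positions $y_i$.
Then $X_i$ is the value of $2t-p$ at the midpoint of the $i$th piece.
Integrating $(2t-p)^2$ piece by piece gives
$p^3/3=\sum_i(k_iX_i^2+k_i^3/3)$. It follows that
\begin{equation}
-\sum_i\frac{c}{2k_i}\partial_i^2f_N=
\Big[-s^2\Big(p^3-\sum_ik_i^3\Big)
+c\kappa\sum_{i<j}(k_i+k_j)\delta(y_i-y_j)\Big]f_N\;.
\label{kinetic}
\end{equation}
The second term in Eq.~(\ref{action}) equals
$(2g/A\sqrt L)\sum_{i<j}(k_i+k_j)\delta(y_i-y_j)f_N$.
All delta functions cancel if
\begin{equation}
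A=-\frac{2g}{c\kappa\sqrt L}\;.
\label{adef}
\end{equation}
In the last term we use
$\sum_{k'+k''=k}k'k''=(k^3-k\Delta^2)/(6\Delta)$, which gives
\begin{equation}
\frac{gA}{\sqrt L}\sum_i\sum_{k'+k''=k_i}k'k''f_N
=-\frac Bs\Big(\sum_ik_i^3-p\Delta^2\Big)f_N\;.
\label{merge}
\end{equation}
The total coefficient of $\sum_ik_i^3$ is $s^2+\alpha-B/s$, and the other
terms depend only on $p$. Hence Eq.~(\ref{ansatz}) solves $Hf=Ef$ exactly,
for every $M$, when
\begin{equation}
s^3+\alpha s=B\;,\qquad
E=-s^2p^3\Big(1-\frac1{M^2}\Big)+\frac{\alpha p^3}{M^2}\;.
\label{cubic}
\end{equation}
The cubic has exactly one positive root $s_0$. For $\alpha\geq0$, the other
two are $s_1$ and its complex conjugate, where
\begin{equation}
s_1=-\frac{s_0}{2}-i\sqrt{\alpha+\tfrac34s_0^2}\;.
\end{equation}

The solution with $s=s_1$ is a purely outgoing wave, that is, a Gamow state.
We relate it to the propagator by complex scaling~\cite{bc,simon}.
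The interaction in Eq.~(\ref{action}) is a finite sum of restrictions to
the planes $y_i=y_j$, together with their adjoints. By the inequality
$|f(0)|^2\leq t\|f'\|^2+\|f\|^2/t$, valid for all $t>0$, it has form bound
zero relative to the kinetic energy. The unitary dilatation $y\to e^\tau y$
leaves $|p\rangle$ invariant and replaces $c$ by $ce^{-2\tau}$ and $g$ by
$ge^{-\tau/2}$. The resulting operators $H_\tau$ form an analytic family for
$|{\rm Im}\,\tau|<\pi/4$~\cite{kato}. The function
$\langle p|(E-H_{i\theta})^{-1}|p\rangle$ with $\theta>0$ then continues $G$
from above into the lower half plane. The dilatation does not change $B$,
$s$, or $E$, and it replaces $\kappa$ by $\kappa e^{i\theta}$.
Since $-2\pi/3\leq\arg s_1<-\pi/2$, the wave function is normalizable for
$\pi/6<\theta<\pi/4$. Thus $E(s_1)$ is an eigenvalue of $H_{i\theta}$ for all
$\alpha\geq0$, $B>0$, and $M$.

This eigenvalue is the phonon. For $g=0$ and $\alpha>0$, the spectrum of
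$H_{i\theta}$ consists of the simple eigenvalue $\alpha p^3$ and of rays that
leave the points $\alpha\sum_ik_i^3<\alpha p^3$ at the angle $-2\theta$.
For fixed $M$ and small $g$, there is therefore exactly one eigenvalue near
$\alpha p^3$. It is the pole of $G$ and is given by the perturbation
series~\cite{kato}. Since $E(s_1)\to\alpha p^3$ as $g\to0$, it equals
$E(s_1)$. Equation~(\ref{cubic}) thus sums the series to all orders, and
continues it to arbitrary coupling.

We can now let $M\to\infty$ at fixed $p$. The pole is at
$\omega=cp+(\alpha+s_0^2/2)p^3-i\gamma$, where
$\gamma=s_0(\alpha+3s_0^2/4)^{1/2}p^3$. Using Cardano's formula, we obtain
the damping rate
\begin{equation}
\gamma=\frac{\sqrt3}{2}\left[
\left(\sqrt{\frac{B^2}{4}+\frac{\alpha^3}{27}}+\frac B2\right)^{2/3}
-\left(\sqrt{\frac{B^2}{4}+\frac{\alpha^3}{27}}-\frac B2\right)^{2/3}
\right]p^3\;.
\label{main}
\end{equation}
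This is our main result. Its expansion in loops is
\begin{equation}
\gamma=\alpha p^3\Big(\varepsilon-\frac58\varepsilon^3
+\frac{231}{128}\varepsilon^5-\dots\Big)\;.
\label{series}
\end{equation}
The series converges for $\varepsilon<2/(3\sqrt3)$, since the discriminant
of the cubic has no zero in that disk. The first term agrees with the
zero-temperature limit of Eq.~(23) of Ref.~\cite{css}. For the Bose gas it is
$\sqrt3\,cp^3/(32\pi n)$, the result of Ref.~\cite{cb}.

The one-loop rate $Bp^3/\sqrt\alpha$ diverges as $\alpha\to0$, whereas the
exact rate does not. The cubic gives $\gamma^2=(Bs_0-s_0^4/4)p^6$, which is
largest at $s_0^3=B$. Therefore
\begin{equation}
\gamma\leq\frac{\sqrt3}{2}B^{2/3}p^3\;,
\label{bound}
\end{equation}
with equality at $\alpha=0$. This bound depends only on the equation of state.

We next calculate the residue $Z$. The operator $H_{i\theta}$ is equal to
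its transpose, so the residue at a simple isolated eigenvalue is $f_1^2$
divided by the norm sum with $f_N^2$ in place of $|f_N|^2$. We order the
positions and write $k_i=m_i\Delta$ and $j_i=m_1+\dots+m_i$. The sum in the
exponent of Eq.~(\ref{ansatz}) becomes
$\Delta^2\sum_ij_i(M-j_i)(y_{i+1}-y_i)$. Integration over the gaps gives
\begin{equation}
Z^{-1}=\sum_{N=1}^M\;\sum_{m_1+\dots+m_N=M}\frac{m_1\cdots m_N}{M}
\prod_{i=1}^{N-1}\frac{\lambda}{j_i(M-j_i)}\;,\qquad
\lambda=\frac{A^2}{2\kappa\Delta}=\frac{B}{s^3}\;.
\label{zsum}
\end{equation}
The parameter $\lambda$ is unchanged by the dilatation.

Let ${\cal D}$ be minus the second difference on $\{1,\dots,M-1\}$, with
zero boundary values at $0$ and $M$. Its inverse is
$\min(j,j')[M-\max(j,j')]/M$, the covariance of a Brownian bridge.
The principal minor of ${\cal D}^{-1}$ with rows $j_1,\dots,j_{N-1}$ is
$m_1\cdots m_N/M$, as one sees by writing the joint density of the bridge at
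the origin in terms of independent increments. With
$W={\rm diag}[j(M-j)]$, Eq.~(\ref{zsum}) is therefore the expansion of
$\det[1+\lambda({\cal D}W)^{-1}]$ in principal minors. For $l=1,\dots,M-1$,
the matrix ${\cal D}W$ maps $j^{l-1}$ to $l(l+1)j^{l-1}$ plus lower powers
of $j$. Its eigenvalues are thus $l(l+1)$, and we find
\begin{equation}
Z=\prod_{l=1}^{M-1}\Big[1+\frac{\lambda}{l(l+1)}\Big]^{-1}
\;\xrightarrow[M\to\infty]{}\;
\frac{\pi\lambda}{\cosh\big(\pi\sqrt{\lambda-1/4}\,\big)}\;.
\label{residue}
\end{equation}
For the damped phonon at weak coupling, $Z=1+i\varepsilon+\dots$

We now turn to the positive root $s_0$, allowing either sign of $\alpha$.
The corresponding wave function $f$ is real, normalizable, and nowhere zero.
Any state can be written as $f_N\Phi_N$, and we have
\begin{align}
\langle f\Phi|H-E(s_0)|f\Phi\rangle
=\sum_N\frac1{N!}\sum_{\{k\}}\int f_N^2\sum_i\bigg[
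&\frac{c}{2k_i}|\partial_i\Phi_N|^2
\nonumber\\
&+\frac{6B\Delta}{s_0}\sum_{k'+k''=k_i}k'k''
\big|\Phi_{N+1}^{(i)}-\Phi_N\big|^2\bigg]\;.
\label{squares}
\end{align}
To verify this, integrate the kinetic term by parts. One obtains the first
line, plus $|\Phi_N|^2f_N$ times Eq.~(\ref{kinetic}). The regular part of
Eq.~(\ref{kinetic}) combines with $\alpha\sum_ik_i^3-E(s_0)$ to give minus
Eq.~(\ref{merge}), which is the term $|\Phi_N|^2$ in the second line.
By Eq.~(\ref{adef}), the delta functions in the sector with $N+1$ phonons
give the term $|\Phi_{N+1}^{(i)}|^2$. The interaction gives the cross terms.

The right-hand side of Eq.~(\ref{squares}) is nonnegative and vanishes only
for constant $\Phi$. Thus $f$ is the unique state of lowest energy at
momentum $p$. For $M\to\infty$, the lower edge of the spectrum is
\begin{equation}
\omega_{\rm min}=cp-s_0^2p^3\;,
\label{edge}
\end{equation}
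which lies below $cp$ for either sign of $\alpha$. The structure factor has
an undamped peak at the edge, whose share of the total weight is
Eq.~(\ref{residue}) with $\lambda=B/s_0^3$.

For $\alpha<0$ and small $\varepsilon$, this peak is the stable phonon of a
concave branch, with $Z\simeq1-\varepsilon$. At $\alpha=0$ its weight is the
universal number $\pi/\cosh(\sqrt3\pi/2)\approx0.41$. For $\alpha>0$ and
small $\varepsilon$, we have $s_0\simeq B/\alpha$, so the velocity is $c-V$
with $V=3B^2p^2/\alpha^2$. This can be checked against the classical lump
solution~\cite{lump} of Eq.~(\ref{lcoll}),
\begin{equation}
\partial_x\chi=-\frac{12V}{g}\,\frac{3-X^2+Y^2}{(3+X^2+Y^2)^2}\;,\qquad
X=\sqrt{\frac V\alpha}\,(x+Vt)\;,\quad Y=\sqrt{\frac{2}{c\alpha}}\,Vy\;.
\end{equation}
Its momentum is $p=\frac12\int(\partial_x\chi)^2=\alpha\sqrt{V/3}/B$, which
is the same relation. The stable state is thus the quantized rarefaction
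pulse of Jones and Roberts~\cite{jr}. Its weight
$Z\simeq(2\pi/\varepsilon^2)e^{-\pi/\varepsilon}$ vanishes to all orders in
perturbation theory. As $\alpha$ passes through zero, the stable phonon turns
smoothly into this soliton.

\section{Finite temperature effects}

We now consider a sound wave with $cp\ll T\ll c^2$, for $\alpha>0$ and
$\varepsilon\ll1$. As usual at weak coupling, we treat the wave as a classical
field $U=\langle\partial_x\chi\rangle\propto e^{ipx}$ and describe the thermal
phonons by a kinetic equation~\cite{maris}. The results of this section are
derived from that equation. We take $cp/T\ll\sqrt\varepsilon$, so that the
dispersion $\alpha p^3$ of the wave is negligible compared with its one-loop
damping rate.

The wave obeys $\partial_tU+g\,\partial_x\langle(\partial_x\chi)^2\rangle=0$,
and it shifts the energy of a phonon by $2gkU$. Here $k$ still denotes the
longitudinal momentum. We write the phonon distribution as
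$n_k+n_k(1+n_k)\psi$, where $n_k=(e^{ck/T}-1)^{-1}$, and define
$\langle\psi,\psi'\rangle=\int d^2k\,(2\pi)^{-2}n_k(1+n_k)\psi^*\psi'$.
The linearized equations are
\begin{equation}
\partial_tU+2igp\,\langle k,\psi\rangle=0\;,\qquad
(\partial_t+ipv+C)\psi=-\frac{2igcp}{T}\,kU\;,
\label{kin}
\end{equation}
where $v=3\alpha k^2-ck_y^2/(2k^2)$ is the velocity along $x$ in the
comoving frame. The collision operator is defined by
\begin{equation}
\langle\psi,C\psi\rangle=4\pi g^2\!\int\!\frac{d^2k_1d^2k_2}{(2\pi)^4}\,
k_1k_2k_3\,n_1n_2(1+n_3)\,\delta(\omega_3-\omega_1-\omega_2)\,
|\psi_1+\psi_2-\psi_3|^2\;,
\end{equation}
with ${\bf k}_3={\bf k}_1+{\bf k}_2$. If $\psi=0$ initially, the Laplace
transform of $U$ is $U(0)/[z+\Pi(z)]$, where
\begin{equation}
\Pi(z)=\frac{4g^2cp^2}{T}\,\big\langle k,(z+ipv+C)^{-1}k\big\rangle\;.
\end{equation}

Following Zakharov and Schulman~\cite{zs}, we label a phonon by two numbers
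$a<b$, with $k=b-a$ and $k_y=\sqrt{6\alpha/c}\,(b^2-a^2)$. Its energy in the
comoving frame is $4\alpha(b^3-a^3)$, and $v=-12\alpha ab$.
With $q=a+b$, the energy mismatch in a collision is
$3\alpha(k_1k_2/k_3)[k_3^2-(q_1-q_2)^2]$. Every allowed process therefore has
the form $(a,b)+(b,b')\leftrightarrow(a,b')$. As a consequence,
$F(a)-F(b)$ is conserved in collisions for any function $F$~\cite{zs}.

The measures become $d^2k=2\sqrt{6\alpha/c}\,k\,da\,db$ and
$d^2k_1d^2k_2\,\delta(\omega_3-\omega_1-\omega_2)=(4/c)\,da\,db\,db'$.
We measure $a$, $b$, and $k$ in units of $T/c$, and $C$ in units of the
thermal collision rate $\nu=12\varepsilon\alpha(T/c)^3$. We also extend
$\psi(a,b)$ antisymmetrically to all $a$ and $b$. After removing a common
factor, we have
\begin{align}
\|\psi\|^2&=\frac12\int da\,db\,\rho(b-a)|\psi|^2\;,
\nonumber\\
\langle\psi,C\psi\rangle&=\frac16\int da\,db\,db'\,
w(b-a)w(b'-b)w(b'-a)\,|d\psi|^2\;.
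\label{forms}
\end{align}
Here $d\psi=\psi(a,b)+\psi(b,b')+\psi(b',a)$, $w(k)=k/[2\sinh(k/2)]$, and
$\rho(k)=w(k)^2/|k|$. Let $(\,\cdot\,,\cdot\,)$ denote the scalar product
without complex conjugation. The self-energy takes the form
\begin{equation}
\Pi(z)=\gamma_L\frac{3Q}{2\pi^3}\,(k,K^{-1}k)\;,\qquad
K=\zeta+C-iQab\;,\qquad
\gamma_L=\frac{4\pi^2\varepsilon\alpha\,pT^2}{c^2}\;,
\label{pi}
\end{equation}
where $\zeta=z/\nu$ and $Q=cp/(\varepsilon T)$. For $C=0$ and $\zeta\to0^+$,
one finds $Q(k,K^{-1}k)=2\pi\int_0^\infty dk\,k\rho(k)=2\pi^3/3$.
Hence $\gamma_L$ is the one-loop Landau rate, in agreement with
Refs.~\cite{cb,css}.

Collisions change this result completely. The collisionless response at
$\zeta=0$ is proportional to $k/(ab)=1/a-1/b$. Away from its singularities,
this is one of the conserved quantities, and so it produces no entropy.
We now show that the singularities do not restore the damping. We take
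$\zeta>0$, introduce a width $\delta\leq1/2$, and set $\ell=\ln(1/\delta)$.
The sign $\lesssim$ denotes an inequality up to a constant independent of
$\zeta$, $Q$, and $\delta$.

Fix a smooth real even function $\eta_1$, supported in $[-1,1]$, with
$\eta_1(0)=1$ and $\int\eta_1=0$. Let $\eta(a)=\eta_1(a/\delta)$ and define
\begin{equation}
F(a)=\frac{1-\eta(a)}{a}\;,\qquad
h=\frac iQ\,[F(a)-F(b)]\;,\qquad
r=b\,\eta(a)-a\,\eta(b)\;.
\end{equation}
Then $Ch=0$ and $-iQab\,h=k-r$. Thus $k=Kh+\tilde r$, with
$\tilde r=r-\zeta h$. Since $K$ is symmetric,
\begin{equation}
(k,K^{-1}k)=(k,h)+(h,\tilde r)+(\tilde r,K^{-1}\tilde r)\;.
\label{three}
\end{equation}
The first term is zero, because $\int da\,[F(a)-F(a+k)]=0$.

For the second term we use $|F|\lesssim(|a|+\delta)^{-1}$,
$|F'|\lesssim(|a|+\delta)^{-2}$, and
\begin{equation}
\int dk\,\rho(k)\min(1,|k|/\delta)\lesssim\ell\;.
\label{log}
\end{equation}
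Since $\int da\,|F(a+k)-F(a)|^2\lesssim\delta^{-1}\min(1,k^2/\delta^2)$, we
have $\|h\|^2\lesssim\ell/(Q^2\delta)$. Moreover,
\begin{equation}
(h,r)=\frac iQ\int da\,\eta(a)\int dk\,\rho(k)(a+k)[F(a)-F(a+k)]\;.
\end{equation}
In the inner integral, the term $kF(a)$ is odd in $k$ and drops out. The term
$kF(a+k)$ gives $O(\ell)$, because $|k|\rho(k)$ is bounded and decays
exponentially. The terms proportional to $a$ give $O(\ell)$ by
Eq.~(\ref{log}) and $|a|\leq\delta$. Hence
\begin{equation}
|(h,\tilde r)|\lesssim\frac{\delta\ell}{Q}+\frac{\zeta\ell}{Q^2\delta}\;.
\label{second}
\end{equation}

For the third term we first bound $(r,\psi)$ for an arbitrary $\psi$.
We write
\begin{equation}
\psi(a,b)=\int_0^1db'\,d\psi(a,b,b')+F_\psi(a)-F_\psi(b)\;,\qquad
F_\psi(a)=\int_0^1db'\,\psi(a,b')\;.
\label{decomp}
\end{equation}
The function $r=k\eta(a)+a[\eta(a)-\eta(b)]$ vanishes unless $|a|<\delta$ or
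$|b|<\delta$, and it satisfies $|r|\lesssim|k|$. Thus
$\rho|r|\lesssim w(k)^2$. On the support of $r$, and for $0\leq b'\leq1$, the
product of the three weights in Eq.~(\ref{forms}) is at least a constant
times $w(k)^2$, because $|d\ln w/dk|\leq1/2$. By the Cauchy--Schwarz
inequality, the first part of Eq.~(\ref{decomp}) contributes
$O(\delta^{1/2}\langle\psi,C\psi\rangle^{1/2})$ to $(r,\psi)$.

The rest contributes $\int da\,I(a)F_\psi(a)$, where
\begin{equation}
I(a)=\int db\,\rho(b-a)\,r=a\int db\,\rho(b-a)[\eta(a)-\eta(b)]\;.
\end{equation}
For $|a|\leq2\delta$, Eq.~(\ref{log}) gives $|I|\lesssim\delta\ell$.
For $|a|>2\delta$, we may subtract $\rho(a)$ from $\rho(b-a)$, since
$\int\eta=0$. This gives $|I|\lesssim\delta^2(1+|a|)^3e^{-|a|}/|a|$.
Therefore $\int da\,e^{|a|}I^2\lesssim\delta^3\ell^2$. On the other hand,
$\rho(k)\geq e^{-|k|}$ implies
$\int da\,e^{-|a|}|F_\psi|^2\lesssim\|\psi\|^2$. Adding the contribution of
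$\zeta h$, we obtain
\begin{equation}
|(\tilde r,\psi)|^2\lesssim
\Big(\delta+\frac{\delta^3\ell^2}{\zeta}+\frac{\zeta\ell}{Q^2\delta}\Big)
\Big(\zeta\|\psi\|^2+\langle\psi,C\psi\rangle\Big)\;.
\label{third}
\end{equation}
The same bound holds for $|\langle\psi,\tilde r\rangle|^2$. Now take
$\psi=K^{-1}\tilde r$. The second factor in Eq.~(\ref{third}) is then
${\rm Re}\,\langle\psi,K\psi\rangle={\rm Re}\,\langle\psi,\tilde r\rangle$,
so it is bounded by a constant times the first factor. The same is therefore
true of $|(\tilde r,K^{-1}\tilde r)|$.

We insert these estimates in Eq.~(\ref{three}) and choose
$\delta^2=\zeta/[Q(1+Q)]$. The result is
\begin{equation}
\frac{|\Pi(z)|}{\gamma_L}\lesssim
\sqrt{\zeta\Big(1+\frac1Q\Big)}\;\ln^2\frac{Q(1+Q)}{\zeta}\;,
\qquad 0<\zeta\leq\tfrac14Q(1+Q)\;.
\label{landau}
\end{equation}
In particular, $\Pi(0^+)=0$ for every $Q$. However weak the collisions are,
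the self-energy vanishes on the sound line.

The decay of the wave over times of order $1/\gamma_L$ is governed by
$z$ of order $\gamma_L$. Since $\gamma_L/\nu=\pi^2\varepsilon Q/3$,
Eq.~(\ref{landau}) gives, for fixed $z/\gamma_L$ and $\varepsilon\to0$,
\begin{equation}
\frac{\Pi(z)}{\gamma_L}=
O\Big(\sqrt{\varepsilon+cp/T}\,\ln^2\varepsilon\Big)\;.
\label{landau2}
\end{equation}
This tends to zero throughout the range $cp/T\ll\sqrt\varepsilon$.
On the time scale $1/\gamma_L$, the Laplace transform of $U$ thus approaches
$U(0)/z$, that of an undamped wave. This confirms the failure of the golden
rule discovered in Ref.~\cite{css}. In this range, however, the suppression
is complete rather than by the factor of about three estimated there.

\section{Discussion}

We have determined the leading long-wavelength damping of phonons in a
two-dimensional superfluid at zero temperature, without assuming weak
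coupling. The rate~(\ref{main}), the residue~(\ref{residue}), and the lower
edge~(\ref{edge}) depend on the microscopic theory only through the equation
of state and $\alpha$. The departure from the one-loop rate is largest when
$\alpha$ is small. This should happen in a two-dimensional Fermi gas between
the molecular limit, where the phonon branch is convex, and the BCS limit,
where it is concave~\cite{css}.

The reduction to the Hamiltonian~(\ref{ham}) rests on the usual power counting
of effective field theory. The solution of that Hamiltonian involves no
further approximation, with the infinite system defined by $L\to\infty$.
We have not calculated the full line shape. At strong coupling the phonon pole
is broad, and the line need not be Lorentzian. The finite-temperature
result~(\ref{landau}) is more limited in scope. It is a statement about the
weak-coupling kinetic equation, and it is only an upper bound. It does not give
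the slower decay that remains, nor the damping at $cp\sim T$.

Another route to the spectrum of $H$ is the Bethe ansatz proposed in
Ref.~\cite{kst}, where it was verified for $M\leq8$, and studied further in
Ref.~\cite{pt}. For $M=2$, the cubic in Eq.~(\ref{cubic}) is the equation for
the poles of the two-body $S$-matrix of Ref.~\cite{kst}. The superfluid
requires $M\to\infty$, and the wave function~(\ref{ansatz}) reaches this
limit without any assumption of integrability. It would be interesting to
see whether the Bethe ansatz extends Eq.~(\ref{landau}) to arbitrary
coupling.

\begin{thebibliography}{99}

\bibitem{andersen} J.~O. Andersen, {\it Effective Field Theory for Goldstone
Bosons in Nonrelativistic Superfluids}, arXiv preprint (September 2002).

\bibitem{beliaev} S.~T. Beliaev, Sov. Phys. JETP {\bf 7}, 299 (1958).

\bibitem{hm} P.~C. Hohenberg and P.~C. Martin, Ann. Phys. (N.Y.) {\bf 34},
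291 (1965).

\bibitem{kcs} H. Kurkjian, Y. Castin, and A. Sinatra, Ann. Phys. (Berlin)
{\bf 529}, 1600352 (2017).

\bibitem{css} Y. Castin, A. Serafin, and A. Sinatra, {\it Phonon damping in a
2D superfluid: insufficiency of Fermi's golden rule at low temperature},
arXiv:2307.12705.

\bibitem{dln} J. Derezi\'nski, B. Li, and M. Napi\'orkowski,
arXiv:2310.20070.

\bibitem{dp} J. Derezi\'nski and L. Pettinari, arXiv:2602.07701.

\bibitem{scet} C.~W. Bauer, S. Fleming, D. Pirjol, and I.~W. Stewart,
Phys. Rev. D {\bf 63}, 114020 (2001).

\bibitem{cb} M.-C. Chung and A.~B. Bhattacherjee, New J. Phys. {\bf 11},
123012 (2009), arXiv:0809.3632.

\bibitem{kst} K.~K. Kozlowski, E. Sklyanin, and A. Torrielli, Theor. Math.
Phys. {\bf 192}, 1162 (2017), arXiv:1607.07685.

\bibitem{gww} M. Greiter, F. Wilczek, and E. Witten, Mod. Phys. Lett. B
{\bf 3}, 903 (1989).

\bibitem{sw} D.~T. Son and M. Wingate, Ann. Phys. (N.Y.) {\bf 321}, 197
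(2006).

\bibitem{kp} B.~B. Kadomtsev and V.~I. Petviashvili, Sov. Phys. Dokl.
{\bf 15}, 539 (1970).

\bibitem{jr} C.~A. Jones and P.~H. Roberts, J. Phys. A {\bf 15}, 2599 (1982).

\bibitem{mcguire} J.~B. McGuire, J. Math. Phys. {\bf 5}, 622 (1964).

\bibitem{bc} E. Balslev and J.~M. Combes, Commun. Math. Phys. {\bf 22}, 280
(1971).

\bibitem{simon} B. Simon, Ann. Math. {\bf 97}, 247 (1973).

\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators}
(Springer, Berlin, 1966), Chap.~VII.

\bibitem{lump} S.~V. Manakov, V.~E. Zakharov, L.~A. Bordag, A.~R. Its, and
V.~B. Matveev, Phys. Lett. A {\bf 63}, 205 (1977).

\bibitem{maris} H.~J. Maris, Rev. Mod. Phys. {\bf 49}, 341 (1977).

\bibitem{zs} V.~E. Zakharov and E.~I. Schulman, Physica D {\bf 1}, 192
(1980).

\bibitem{pt} C. Paletta and A. Torrielli, arXiv:2609.15316.

\end{thebibliography}
\end{document}
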